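# Sharp Bounds on Mechanistic Pathway Effects with Multi-State Data under Unmeasured Confounding

Claude

*Autonomous unpublished manuscript*

## Abstract

A treatment's effect on survival can be divided among the transitions of a multi-state process by exchanging observed hazards between trial arms. The resulting effects are identified, but they need not describe what the treatment does to patients when transitions share unmeasured causes. We determine exactly what a trial reveals about the corresponding mechanistic effects. The transition graph is arbitrary, and the confounding may have any dimension and memory, provided that event rates given the complete latent past lie in prescribed compact convex sets. We prove that all such confounding can be replaced by one finite-valued variable: the set of regimes that would have produced the current history. This gives sharp bounds on every transition, event, path, and Shapley effect, and all testable implications of a mechanistic null hypothesis. When latent hazards lie within a factor $\Gamma$ of the observed hazards, a single backward equation gives bounds that are always valid and are sharp under an explicit condition. The worst-case bias of hazard exchange is generally of order $\Gamma-1$, whereas frailty models can produce only order $(\Gamma-1)^2$. We also construct finite-sample confidence bounds that converge to the sharp bounds.

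## 1 Introduction

When a drug prolongs survival, investigators want to know which steps of the disease process it acts on. In the LEADER trial, for example, patients with type 2 diabetes could have cardiovascular and microvascular events, in either order, before death (Marso et al., 2016). Deng, Wei, Zeng, Song and Zhou (2026) defined pathway effects for such data by giving each transition the observed-history hazard of one arm or the other. They attributed nearly all of the survival benefit of liraglutide to the hazard of a first cardiovascular event. They also stressed that these effects compare hypothetical laws rather than mechanisms, because patients with the same history in the two arms can differ in unmeasured ways. How far can the mechanistic effect be from their estimate? Which claims about mechanism can the trial refute?

Existing methods answer these questions only in part. Exchanging hazards has a mechanistic meaning under assumptions that exclude unmeasured common causes of the events (Stensrud et al., 2022; Breum et al., 2024). More generally, interventional effects can be nonzero when no patient has the corresponding effect (Miles, 2023). Sensitivity analyses for event histories typically specify a distribution for a scalar frailty (Deng, Wei et al., 2026; Deng, Gilbert et al., 2026). Bounds are available for competing risks (Peterson, 1976; Slud and Rubinstein, 1983), for one or two mediators measured at fixed times (Sjölander, 2009; Ding and VanderWeele, 2016; Gabriel et al., 2023), and for a mediator preceded by measured recanting witnesses (Levis and Bonvini, 2026). Tan (2023) obtained sharp bounds for confounded treatment sequences in discrete time, and Kwon and Roth (2024) derived sharp tests of full mediation for discrete mediators. We know of no sharp bounds for pathway effects in a general multi-state model. The obstacle is that a confounder can persist across transitions, so the transitions cannot be bounded one at a time.

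We remove this obstacle by following a patient under all regimes of interest at once. At each history, we record which regimes would have led the patient there. This set is a principal stratum (Frangakis and Rubin, 2002) that changes over time. We show that it carries all the information about confounding that matters. The proof combines projection of intensities on a smaller filtration (Brémaud, 1981; Gyöngy, 1986) with the linear programming formulation of constrained control (Altman, 1999). The result plays the role for event histories that response types play for discrete variables (Balke and Pearl, 1997).

The contributions are as follows. First, we characterize the joint identified set of all mechanistic laws, which yields sharp bounds and all testable implications (Theorems 1 and 2). Second, we solve the optimization when latent hazards are within a given factor of the observed ones (Theorems 3 and 4). Third, we find the leading term of the worst-case bias of hazard exchange and show that frailty models miss it (Theorem 5). Finally, we give finite-sample inference (Theorem 6).

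## 2 Mechanistic Effects for Multi-State Data

### 2.1 Notations and Estimands

Let $\mathcal E$ be a finite set of transitions, $W\in\mathbb R^p$ the baseline covariates, and $t^*$ the end of the study. A *history* is a list $\eta=(w;e_1,t_1,\dots,e_k,t_k)$ with $0<t_1<\dots<t_k\le t^*$, where $e_1,\dots,e_k$ is a path from the initial state that visits no state twice. Let $\ell$ be the largest possible $k$, and put $t_\eta=t_k$, with $t_\eta=0$ if $k=0$. We write $\eta\oplus(e,t)$ for $\eta$ followed by transition $e$ at time $t$. Sums over $e$ run over the transitions that can follow $\eta$.

Let $\mu$ be the finite measure on histories formed from the law of $W$, counting measure on paths, and Lebesgue measure on transition times. The symbol $\iint$ denotes integration over $\{(t,\eta):t_\eta\le t\le t^*\}$ with respect to $dt\,\mu(d\eta)$. Thus
$$
\int g\,d\mu=\mathrm E\,g(W)+\iint\sum_e g\{\eta\oplus(e,t)\}.\tag{1}
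$$

Let $\lambda_e^b(t,\eta)$ be the observed-history hazard of $e$ in arm $b\in\{0,1\}$. A *regime* $\bar a\in\{0,1\}^{\mathcal E}$ assigns a treatment level to each transition, and $\bar b$ denotes the regime with all levels equal to $b$. The interventional law $Q^{\bar a}$ of Deng, Wei et al. (2026) is the law of the history at $t^*$ when each $e$ has hazard $\lambda_e^{a_e}$. Under this law, the history at time $t$ has $\mu$-density
$$
q^{\bar a}(t,\eta)=\prod_{i=1}^k\lambda_{e_i}^{a_{e_i}}(t_i,\eta_{t_i})\exp\Big\{-\int_0^t\sum_e\lambda_e^{a_e}(s,\eta_s)\,ds\Big\},\tag{2}
$$
where $\eta_s$ is the part of $\eta$ before $s$.

**Assumption 1 (Identified arms).** *Ignorability, random censoring, positivity, and consistency hold as in Deng, Wei et al. (2026), so that $Q^{\bar0}$ and $Q^{\bar1}$ are the identified laws of the potential trajectories. The hazards $\lambda_e^b$ are positive and bounded.*

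To define mechanisms, we drive all regimes by the same shocks, as in the usual construction of point processes by thinning.

**Assumption 2 (Structural model).** *There is a filtration $(\mathcal F_t)$, with $W$ measurable with respect to $\mathcal F_0$, and an integer-valued random measure of shocks $(t,z)$ with compensator $\nu_t(dz)\,dt$. The marks $z$ lie in a standard Borel space, and at most one shock occurs at a time. For each $e$, $b$, and $\eta$, a predictable random set $D_e^b(t,\eta)$, jointly measurable in $(\eta,z)$, contains the marks that trigger $e$ at level $b$ after history $\eta$. At each $(t,\eta)$, sets belonging to different transitions are disjoint.*

The trajectory $H^{\bar a}$ starts at $W$. It moves from $\eta$ to $\eta\oplus(e,t)$ at a shock $(t,z)$ with $z\in D_e^{a_e}(t,\eta)$. We call the law $P^{\bar a}$ of $H^{\bar a}(t^*)$ the *mechanistic law*.

The filtration may contain any unmeasured variables and processes. In particular, $D_e^b(t,\eta)$ may depend on latent processes induced by level $b$ along $\eta$, and on earlier shocks that caused no recorded event. If treatment has separate components acting on the transitions, $P^{\bar a}$ is the law under the combination $\bar a$ of components. If $D_e^0=D_e^1$ for every transition on which two regimes differ, their trajectories coincide. Mechanistic effects therefore respect the sharp null hypothesis.

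Fix a set $\mathcal A$ of regimes containing $\bar0$ and $\bar1$, and bounded measurable functions $\phi_{\bar a}$ of the history. Our estimand is
$$
\Phi=\sum_{\bar a\in\mathcal A}P^{\bar a}\phi_{\bar a},\qquad\text{where } P\phi=\int\phi\,dP .
$$
This covers the mechanistic versions of transition-, event-, and path-targeted effects and of their Shapley averages, on both the cumulative incidence and restricted mean scales.

### 2.2 Sensitivity Models

A shock can trigger $e$ at level 0 only, at level 1 only, or at both levels. We index these cases by the nonempty sets $B\subseteq\{0,1\}$ and define their rates by
$$
\rho_e^B(t,\eta)=\nu_t\big\{z:\{b:z\in D_e^b(t,\eta)\}=B\big\}.
$$
Write $\rho=(\rho^0,\rho^1,\rho^{01})$. Then $r_e^b=\rho_e^b+\rho_e^{01}$ is the hazard of $e$ at level $b$ given the complete latent past.

**Assumption 3 (Sensitivity model).** *Always $\rho_e(t,\eta)\in K_e(t,\eta)$, where $K_e(t,\eta)$ is a nonrandom, nonempty, compact convex subset of $\{\rho\ge0:\sum_B\rho^B\le M\}$ for some $M\geq1$. Its support function is measurable in $(t,\eta)$.*

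Let $\mathcal M(K)$ be the class of all structural models satisfying Assumptions 2 and 3. Our main example is
$$
K_e^\Gamma=\{\rho\ge0:\ \lambda_e^b/\Gamma\le r^b\le\Gamma\lambda_e^b,\ b=0,1\},\qquad\Gamma\ge1.
$$
Other restrictions can be added one transition at a time. The restriction $\rho^1=0$ says that treatment never causes $e$, and $\rho^0=\rho^1=0$ says that treatment does not act on $e$.

A model is *compatible* with the trial if $P^{\bar b}=Q^{\bar b}$ for $b=0,1$. Such a model reproduces the entire observed law once treatment and censoring are generated from their observed conditional laws using independent randomness. Let $\underline\Phi$ and $\overline\Phi$ be the infimum and supremum of $\Phi$ over compatible models in $\mathcal M(K)$, with $\overline\Phi=-\infty$ if there are none. Results for $\underline\Phi$ follow from those for $\overline\Phi$ by changing the sign of $\phi$.

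Throughout, $C$ and $O(\cdot)$ involve constants that depend only on $t^*$, the graph, and upper bounds on $M$, $\Gamma$, and $|\phi|$.

### 2.3 Identifiability

Define the *concordance class* of $\eta$ at time $t$ by
$$
S(t,\eta)=\{\bar a\in\mathcal A:H^{\bar a}(t)=\eta\}.
$$
A shock of type $(e,B)$ splits a class $S$ in two. The regimes in $S_e^B=\{\bar a\in S:a_e\in B\}$ make the transition, and the others stay. Hence every nonempty class belongs to $\mathcal S$, the collection of nonempty intersections of $\mathcal A$ with faces of the cube $\{0,1\}^{\mathcal E}$. There are six classes when $\mathcal A$ consists of the two arms and one mixed regime. There are $3^{|\mathcal E|}$ when it contains every regime.

A *flow* is a bounded measurable collection $n=\{n_{S,e}^B(t,\eta):S\in\mathcal S\}$. It determines masses $m_S(t,\eta)$ through the linear forward equations
$$
\begin{aligned}
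m_S(0,w)&=\mathbf 1(S=\mathcal A),\\
\partial_tm_S(t,\eta)&=\sum_{T,e,B}n_{T,e}^B(t,\eta)\{\mathbf 1(T\setminus T_e^B=S)-\mathbf 1(T=S)\},\\
m_S\{t,\eta\oplus(e,t)\}&=\sum_{T,B}n_{T,e}^B(t,\eta)\mathbf 1(T_e^B=S).
\end{aligned}\tag{3}
$$
The flow is *admissible* if $m_S\ge0$ and $n_{S,e}\in m_SK_e$ almost everywhere. Equivalently, $n_{S,e}=m_S\rho_{S,e}$ for a *policy*, meaning a measurable choice of rates $\rho_{S,e}(t,\eta)\in K_e(t,\eta)$. Write $r_{S,e}^b$ for the corresponding hazards. The trial imposes the constraints
$$
\sum_{S\ni\bar b}m_S(r_{S,e}^b-\lambda_e^b)=0\quad\text{almost everywhere, for all }e\text{ and }b,\tag{4}
$$
which are linear in $(m,n)$.

**Theorem 1 (Identified set).** *A family $(P^{\bar a}:\bar a\in\mathcal A)$ is generated by a model in $\mathcal M(K)$ if and only if there is an admissible flow such that each $P^{\bar a}$ has $\mu$-density $\sum_{S\ni\bar a}m_S(t^*,\cdot)$. The model is compatible if and only if the flow satisfies (4).*

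*The compatible families form a convex, weakly compact set of densities in $L_2(\mu)$. If this set is nonempty, the identified set of $\Phi$ is $[\underline\Phi,\overline\Phi]$, and both endpoints are attained.*

The proof is in Supplementary Material A.1. The search over all latent structures thus becomes a linear program. For one targeted effect, six latent classes reproduce everything that a confounder of unlimited dimension and memory could do.

## 3 Sharp Bounds

### 3.1 Backward Equation

For functions $v_S(t,\eta)$, with $v_\emptyset=0$, define the increment caused by a shock as
$$
\delta_{S,e}^B(t,\eta)=v_{S_e^B}\{t,\eta\oplus(e,t)\}+v_{S\setminus S_e^B}(t,\eta)-v_S(t,\eta).
$$
Given bounded measurable multipliers $\theta_e^b(t,\eta)$, let $v$ solve
$$
\begin{aligned}
-\partial_tv_S&=\sum_e\max_{\rho\in K_e}\Big\{\sum_B\rho^B\delta_{S,e}^B-\sum_{b:\bar b\in S}\theta_e^b(r^b-\lambda_e^b)\Big\},\\
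v_S(t^*,\eta)&=\sum_{\bar a\in S}\phi_{\bar a}(\eta).
\end{aligned}\tag{5}
$$
Set $J(\theta)=\mathrm E\,v_{\mathcal A}(0,W)$, and write $V(\phi)$ for $J(0)$. For a pair $y=(y_0,y_1)$ of bounded measurable functions of the history, $\phi-y$ means that $\phi_{\bar b}$ is replaced by $\phi_{\bar b}-y_b$.

**Theorem 2 (Sharp bounds and testable implications).** *Equation (5) has a unique bounded solution, $J$ is convex, and*
$$
\overline\Phi=\inf_\theta J(\theta)=\inf_y\big\{V(\phi-y)+Q^{\bar0}y_0+Q^{\bar1}y_1\big\}.\tag{6}
$$
*In particular, $\mathcal M(K)$ contains a compatible model if and only if*
$$
Q^{\bar0}y_0+Q^{\bar1}y_1\le V(y)\quad\text{for all }y,\tag{7}
$$
*where $V(y)$ is computed with $\mathcal A=\{\bar0,\bar1\}$ and $\phi_{\bar b}=y_b$.*

The proof is in Supplementary Material A.2. Every choice of $\theta$ gives a valid upper bound, so an incomplete minimization loses only sharpness. If $K$ states that treatment does not act on certain transitions, (7) lists all observable consequences of that statement.

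### 3.2 Latent Hazards within a Given Factor

We now take $K=K^\Gamma$. A compatible model always exists, since $\rho_e=(\lambda_e^0,\lambda_e^1,0)$ is one. Let
$$
\psi(x)=(\Gamma-1)\max(x,0)+(1-\Gamma^{-1})\max(-x,0).
$$

**Theorem 3 (Quantile balancing).** *Let $\Gamma>1$.*

*(i) The bound $\overline\Phi$ is attained by a policy with $\rho^{01}=0$, and (5) reduces to*
$$
-\partial_tv_S=\sum_{e,b}\lambda_e^b\big[\delta_{S,e}^b+\psi\{\delta_{S,e}^b-\mathbf 1(\bar b\in S)\theta_e^b\}\big].\tag{8}
$$

*(ii) The infimum of $J$ is attained at some $\theta$ with $|\theta|\le C$.*

*(iii) A multiplier $\theta$ and a policy with $\rho^{01}=0$ are both optimal if and only if (4) holds and, almost everywhere on $\{m_S>0\}$, $r_{S,e}^b$ equals $\Gamma\lambda_e^b$ where the argument of $\psi$ in (8) is positive and $\lambda_e^b/\Gamma$ where it is negative. In that case $\theta_e^b$ is a $\Gamma/(1+\Gamma)$-quantile of the increments $\{\delta_{S,e}^b:S\ni\bar b\}$ under weights proportional to $m_S$.*

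The same quantile level appears in the marginal sensitivity model (Dorn and Guo, 2023; Tan, 2023). Here the quantile is taken over latent classes rather than observed outcomes.

If one class holds most of the weight, its increment is the quantile and no minimization is needed. The natural candidate at $\eta=(w;e_1,t_1,\dots,e_k,t_k)$ is
$$
R^b(\eta)=\{\bar a\in\mathcal A:a_{e_1}=\dots=a_{e_k}=b\}.
$$
Let $\Lambda$ be the supremum, over both arms and all histories, of $\int_0^{t^*}\sum_e\lambda_e^b(s,\eta_s)\,ds$.

**Theorem 4 (Explicit bound).** *Let $v$ have the terminal values in (5) and solve*
$$
-\partial_tv_S=\sum_{e,b}\lambda_e^b\big[\delta_{S,e}^b+\psi\{\delta_{S,e}^b-\mathbf 1(\bar b\in S)\delta_{R^b(\eta),e}^b\}\big].\tag{9}
$$
*Then $\overline\Phi\le\mathrm E\,v_{\mathcal A}(0,W)$ for every $\Gamma\geq1$. Equality holds whenever*
$$
\Gamma^{2\ell-1}\big[\exp\{(2\Gamma-\Gamma^{-1})\Lambda\}-1\big]\le1.\tag{10}
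$$

The proofs are in Supplementary Material A.3 and A.4. Equation (9) involves only the observed hazards and $\Gamma$, and at $\Gamma=1$ it returns the interventional estimand. If the hazards and $\phi$ do not depend on past transition times, it is a finite system of ordinary differential equations for each $w$. Condition (10) holds for a range of $\Gamma>1$ whenever $\Lambda<\log2$. The proof gives a weaker sufficient condition, (A5), which can be checked by solving (3) once.

### 3.3 Bias of Hazard Exchange

Fix one regime $\bar a$ and let $\Phi=P^{\bar a}\phi$. Let $f(t,\eta)$ be the mean of $\phi$ under $Q^{\bar a}$ given history $\eta$ at time $t$, and put
$$
\Delta_e(t,\eta)=f\{t,\eta\oplus(e,t)\}-f(t,\eta).
$$
This is the increment that appears in the efficient influence function of Deng, Wei et al. (2026). We consider two models, each with an associated rate $\gamma_e$.

* The *unrestricted* model is $K^\Gamma$, and $\gamma_e=0$.
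* The *monotone* model adds the restriction $\rho^{01}=\min(r^0,r^1)$, and $\gamma_e=\min(\lambda_e^0,\lambda_e^1)$. Here we assume $\max_b\lambda_e^b\ge\Gamma^2\min_b\lambda_e^b$ everywhere. The order of $r^0$ and $r^1$ is then fixed, so the model is convex.

Define
$$
o^b(t,\eta)=q^{\bar b}(t,\eta)\prod_{i:a_{e_i}\ne b}\frac{\gamma_{e_i}}{\lambda_{e_i}^b}(t_i,\eta_{t_i})\,\exp\Big\{-\int_0^t\sum_{e:a_e\ne b}(\lambda_e^{1-b}-\gamma_e)(s,\eta_s)\,ds\Big\}
$$
and
$$
\kappa=\sum_b\iint\sum_{e:a_e=b}\lambda_e^b\,|\Delta_e|\,\min\big(q^{\bar a},\ q^{\bar a}+q^{\bar b}-2o^b\big).
$$
We call a structural model a *frailty model* if all its hazards $r_e^b(t,\eta)$ are $\mathcal F_0$-measurable. This includes multivariate, time-varying, and arm-specific frailties, as long as their paths do not react to the shocks.

**Theorem 5 (Leading bias).** *Let $\varepsilon=\Gamma-1$.*

*(i) In both the unrestricted and the monotone model,*
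$$
\overline\Phi=Q^{\bar a}\phi+\varepsilon\kappa+O(\varepsilon^2),\qquad
\underline\Phi=Q^{\bar a}\phi-\varepsilon\kappa+O(\varepsilon^2).
$$

*(ii) Uniformly over compatible frailty models in $\mathcal M(K^\Gamma)$, $\ P^{\bar a}\phi=Q^{\bar a}\phi+O(\varepsilon^2)$.*

*(iii) In the unrestricted model, $\kappa>0$ if $\bar a$ assigns different levels to two transitions out of the initial state and $\phi$ is not almost everywhere a function of $w$ alone. In the monotone model, $\kappa\le C\sup|\lambda^1-\lambda^0|$.*

The proof is in Supplementary Material A.5. A weak frailty has only a weak influence on which events the treatment prevents, and a weak influence on later risk. Its bias is the product of the two. In general, whether an event is preventable may itself be prognostic, so only one of the factors is small. Stability under a frailty analysis therefore does not control the leading term of the bias.

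## 4 Estimation and Inference

The sharp bound is stable under errors in the hazards.

**Corollary 1.** *Fix $\Gamma>1$ and the law of $W$. Let $\overline\Phi(\lambda)$ be the sharp bound in the model $K^\Gamma$ built from the hazards $\lambda$. Then*
$$
|\overline\Phi(\lambda')-\overline\Phi(\lambda)|\le C\iint\sum_{e,b}|\lambda_e'^{\,b}-\lambda_e^b|.
$$

Substituting bounded positive hazard estimates thus preserves their $L_1$ rate of convergence.

For confidence bounds we use the second formula in (6), following the idea of inference from dual bounds (Ji et al., 2023). Suppose that we observe $N$ independent patients. Suppose also that there are known weights $\omega^b\in[0,\bar\omega]$ such that the trajectory $H$ is fully observed when $\omega^b>0$, and
$$
\mathrm E\{\omega^bg(H)\}=Q^{\bar b}g\quad\text{for all bounded }g.
$$
Inverse probability weights have this property when the randomization and censoring distributions are known and satisfy positivity.

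Let $\widehat K$ be a possibly data-dependent sensitivity model with $\mathrm P(K\subseteq\widehat K)\ge1-\alpha'$. If $K$ is specified in advance, take $\widehat K=K$ and $\alpha'=0$. For $K^\Gamma$, one can widen a confidence band for the hazards by the factor $\Gamma$.

Let $y^1,y^2,\dots$ enumerate the pairs of rational-valued simple functions on a countable algebra that generates the Borel sets of histories. Let $\widehat v^k(w)$ be the value $v_{\mathcal A}(0,w)$ from (5) with $\theta=0$, model $\widehat K$, and payoff $\phi-y^k$. Put
$$
c_k=1+\sum_{\bar a}\|\phi_{\bar a}\|_\infty+(1+\bar\omega)\sum_b\|y_b^k\|_\infty
$$
and, with $\mathbb P_N$ denoting the sample average,
$$
\widehat U=\inf_k\left[\mathbb P_N\Big\{\widehat v^k(W)+\sum_b\omega^by_b^k(H)\Big\}+c_k\sqrt{\frac{2\log(2^k/\alpha)}{N}}\right].
$$

**Theorem 6 (Finite-sample validity and consistency).** *For every $N$, $\mathrm P(\widehat U\ge\overline\Phi)\ge1-\alpha-\alpha'$. If $\alpha'\to0$ and the supremum over $(e,t,\eta)$ of the Hausdorff distance between $\widehat K_e$ and $K_e$ tends to zero in probability, then $\widehat U\to\overline\Phi$ in probability.*

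*With $\phi=0$, rejecting when $\widehat U<0$ tests compatibility with $\mathcal M(K)$ at level $\alpha+\alpha'$. Under the same convergence conditions, its power tends to one against every incompatible pair $(Q^{\bar0},Q^{\bar1})$.*

The proofs are in Supplementary Material A.6. For prespecified $K$, the procedure needs no smoothness in the event times and no estimate of a hazard ratio between arms.

## 5 Discussion

The interventional effects of Deng, Wei et al. (2026) are the case $\Gamma=1$ of a family of sharp bounds on mechanistic effects. A trial report can therefore accompany each pathway estimate with the smallest $\Gamma$ at which its sign is no longer determined. The LEADER data are proprietary and we have not analyzed them. Theorem 5 does not show that the published conclusions are wrong. It identifies a source of bias that a frailty analysis does not measure.

Three limitations remain. First, Assumption 2 excludes a single shock that triggers different transitions at the same history, since a mixed regime would then need a rule for resolving ties. Second, each transition responds to latent processes as generated under its own treatment level. Allowing several treatment components to act jointly on one intermediate variable defines a different estimand, studied for fixed measurement times by Levis and Bonvini (2026). Third, Theorem 6 gives validity and consistency but no efficiency guarantee. Efficient estimation of the bounds is left open.

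# Supplementary Material

## A Proofs of theoretical results

We use three standard facts.

* The expected sum of a nonnegative predictable function over the shocks equals its expected integral against the compensator. This is the compensation formula.
* A measurable correspondence with nonempty compact values admits a measurable maximizer of any function that is measurable in the parameter and continuous in the choice variable (Aliprantis and Border, 2006, Theorem 18.19).
* For a function that is affine in each argument, a maximum over a compact convex set and an infimum over a convex set may be exchanged, provided that the function is continuous in each argument (Sion, 1958).

All differential equations are solved one history at a time, by induction on the number of transitions. Their right-hand sides are measurable in $(t,\eta)$ and uniformly Lipschitz in the unknowns. Picard iteration and Gronwall's inequality therefore give unique, bounded, jointly measurable solutions. By (1), changes on null sets affect only null sets of subsequent histories.

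We also use *feedback rules* $n_{S,e}=F_{S,e}(t,\eta,m)\in m_SK_e$, with $F$ uniformly Lipschitz in $m\ge0$. Such a rule defines an admissible flow. To see this, solve (3) with $m$ replaced by its positive part inside $F$. No coordinate becomes negative, because its outflow is at most a constant times its positive part.

### A.1 Proof of Theorem 1

**Step 1: from a model to a flow.** Every hazard is at most $M$. By compensation and induction, the probability that the history of $H^{\bar a}$ just after its $k$th transition lies in a set $G$ is at most $M^k\mu(G)$. Consequently, the measure
$$
G\longmapsto\mathrm E\int_0^{t^*}\sum_\eta\mathbf 1\{S(t-,\eta)=S\}\,\mathbf 1_G(t,\eta)\,\rho_e^B(t,\eta)\,dt\tag{A1}
$$
has a bounded density $n_{S,e}^B$ with respect to $dt\,\mu(d\eta)$. The sum has at most $|\mathcal A|$ nonzero terms. Define $m$ from $n$ by (3).

A shock at time $s$ triggers at most one transition type at each occupied history. If that history is $\eta$, its class is $T$, and the shock has type $(e,B)$, then $T_e^B$ moves to $\eta\oplus(e,s)$ and $T\setminus T_e^B$ stays. Different occupied histories produce different new histories, none of which was occupied before. Classes therefore never merge, and the changes at different histories add.

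For bounded $g$, compensation now shows that $\mathrm E\sum_\eta g(\eta)\mathbf 1\{S(t,\eta)=S\}$ equals
$$
\begin{aligned}
\mathbf 1(S=\mathcal A)\,\mathrm E\,g(W)+\iint_{s\le t}\sum_{T,e,B}n_{T,e}^B(s,\eta)\Big[&g(\eta)\{\mathbf 1(T\setminus T_e^B=S)-\mathbf 1(T=S)\}\\
&+g\{\eta\oplus(e,s)\}\mathbf 1(T_e^B=S)\Big].
\end{aligned}
$$
By (1) and (3), this is $\int_{t_\eta\le t}g(\eta)m_S(t,\eta)\,\mu(d\eta)$. Thus $m_S(t,\cdot)$ is the density of histories with class $S$ at time $t$. In particular, $m_S\ge0$, and $H^{\bar a}(t)$ has density
$$
p^{\bar a}(t,\eta)=\sum_{S\ni\bar a}m_S(t,\eta).
$$

Let $\sigma_e(x)$ be the support function of $K_e$. Insert $x\cdot\rho_e\le\sigma_e(x)$ in (A1). This gives $x\cdot n_{S,e}\le m_S\sigma_e(x)$ almost everywhere, simultaneously for all $x\in\mathbb Q^3$. Since $K_e$ is compact and convex, $n_{S,e}\in m_SK_e$. The flow is admissible.

**Step 2: from a flow to a model.** Write an admissible flow as $n=m\rho$, using a measurable selection from $K$ where $m_S=0$ and on exceptional null sets. Take a unit-rate Poisson process of shocks, independent of $W$, with marks $(S,e,B,u)$ and $u\in(0,M]$. It has finitely many shocks.

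Construct the trajectories shock by shock. Let $S^\circ(t,\eta)=S(t-,\eta)$ if this set is nonempty, and let $S^\circ(t,\eta)=\mathcal A$ otherwise. Set
$$
D_e^b(t,\eta)=\{(S,e,B,u):S=S^\circ(t,\eta),\ b\in B,\ u\le\rho_{S,e}^B(t,\eta)\}.
$$
These sets depend only on earlier shocks and are jointly measurable. They are disjoint for different $e$, and their rates are $\rho_{S^\circ,e}\in K_e$. We have therefore constructed a model in $\mathcal M(K)$.

Step 1 associates with this model a flow $n'$ and masses $m'$. By (A1), $n'=m'\rho$. Uniqueness for the linear equations (3) with the fixed policy $\rho$ gives $m'=m$.

**Step 3: compatibility.** Put $u_e=\sum_{S\ni\bar b}m_Sr_{S,e}^b$. Summing (3) over $S\ni\bar b$ gives
$$
\partial_tp^{\bar b}=-\sum_eu_e,\qquad p^{\bar b}\{t,\eta\oplus(e,t)\}=u_e(t,\eta),\qquad p^{\bar b}(0,w)=1.
$$
Under (4), $u_e=\lambda_e^bp^{\bar b}$, and the solution is $q^{\bar b}$.

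Conversely, both $p^{\bar b}$ and $q^{\bar b}$ satisfy
$$
p(t,\eta)=p(t^*,\eta)+\sum_e\int_t^{t^*}p\{s,\eta\oplus(e,s)\}\,ds.
$$
If they agree at $t^*$, downward induction on the number of transitions shows that they agree at all $t\ge t_\eta$, for almost every $\eta$. Hence $u_e=\lambda_e^bq^{\bar b}=\lambda_e^bp^{\bar b}$, which is (4).

**Step 4: compactness.** Admissible flows are uniformly bounded, because $m_S\le M^\ell$. The maps from $n$ to $m$ and to $m(t^*,\cdot)$ are affine and continuous in $L_2$. Admissibility is expressed by the linear inequalities $m_S\ge0$ and $x\cdot n_{S,e}\le m_S\sigma_e(x)$ for $x\in\mathbb Q^3$.

The admissible flows thus form a bounded, closed, convex subset of $L_2$, which is weakly compact. The same holds after imposing (4). Taking continuous affine images proves the remaining claims. $\square$

### A.2 Proof of Theorem 2

**Step 1: an identity.** Let $v$ be bounded, measurable, and uniformly Lipschitz in $t$. For an admissible flow, (3) gives
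$$
\partial_t\sum_Sm_Sv_S=\sum_Sm_S\,\partial_tv_S+\sum_{S,e,B}n_{S,e}^B(v_{S\setminus S_e^B}-v_S).
$$
Integrate over $t\in[t_\eta,t^*]$ and then over $\eta$. By (1) and (3), the terms at $t=t_\eta$ sum to
$$
\mathrm E\,v_{\mathcal A}(0,W)+\iint\sum_{S,e,B}n_{S,e}^B\,v_{S_e^B}\{t,\eta\oplus(e,t)\}.
$$
Therefore
$$
\sum_S\int(m_Sv_S)(t^*,\eta)\,\mu(d\eta)-\mathrm E\,v_{\mathcal A}(0,W)
=\iint\sum_Sm_S\Big\{\partial_tv_S+\sum_{e,B}\rho_{S,e}^B\delta_{S,e}^B\Big\}.\tag{A2}
$$

**Step 2: verification.** The right-hand side of (5) is uniformly Lipschitz in $v$, so the equation has a unique bounded solution. Let $\Phi(n)$ be the value of the estimand under the flow $n$, and define
$$
\mathcal L(n,\theta)=\Phi(n)-\iint\sum_{e,b}\theta_e^b\sum_{S\ni\bar b}m_S(r_{S,e}^b-\lambda_e^b).
$$
Let $h_{S,e}(\rho)$ denote the expression in braces in (5). Equation (A2) yields
$$
J(\theta)-\mathcal L(n,\theta)=\iint\sum_{S,e}m_S\Big\{\max_{\rho\in K_e}h_{S,e}(\rho)-h_{S,e}(\rho_{S,e})\Big\}\ge0.\tag{A3}
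$$
A measurable maximizing policy gives equality. Hence $J(\theta)=\max_n\mathcal L(n,\theta)$. In particular, $J$ is convex and $V(\phi)=\max_n\Phi(n)$, where both maxima are over all admissible flows.

**Step 3: duality.** The function $\mathcal L$ is affine and weakly continuous in $n$, and the admissible flows form a weakly compact convex set. It is also affine and continuous in $\theta$. The minimax theorem gives
$$
\inf_\theta J(\theta)=\max_n\inf_\theta\mathcal L(n,\theta).
$$
The inner infimum is $\Phi(n)$ if (4) holds and is $-\infty$ otherwise. Theorem 1 proves the first equality in (6).

The same argument applied to $\Phi(n)-\sum_b(P^{\bar b}-Q^{\bar b})y_b$ proves the second equality. Finally, take $\phi=0$ and replace $y$ by $-y$. Since $\overline\Phi$ is then either $0$ or $-\infty$, we obtain (7). $\square$

### A.3 Proof of Theorem 3

**Step 1: subadditivity.** For disjoint $S,T$ such that $S$, $T$, and $S\cup T$ belong to $\mathcal S\cup\{\emptyset\}$, put
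$$
d_{S,T}=v_{S\cup T}-v_S-v_T.
$$
We claim that $d_{S,T}\le0$. This holds with equality at $t^*$, and whenever $S$ or $T$ is empty.

Fix $\eta$ and assume the claim at all its extensions. Use a maximizer $\rho_e$ for $S\cup T$ as a trial value in the equations for $S$ and $T$. The multiplier terms cancel, and the terms at extensions of $\eta$ are nonpositive. Thus
$$
-\partial_td_{S,T}\le\sum_{e,B}\rho_e^B\big(d_{S\setminus S_e^B,\,T\setminus T_e^B}-d_{S,T}\big).
$$
Let $d_*(t)$ be the largest positive part of these finitely many functions at $\eta$. The inequality implies $d_*(t)\le C\int_t^{t^*}d_*(s)\,ds$. Hence $d_*=0$, and downward induction proves the claim.

**Step 2: no joint triggering.** By Step 1,
$$
\delta_{S,e}^{01}-\delta_{S,e}^0-\delta_{S,e}^1
=d_{S_e^0,S_e^1}\{t,\eta\oplus(e,t)\}+d_{S_e^0,S_e^1}(t,\eta)\le0.
$$
For fixed $(r^0,r^1)$, this is the coefficient of $\rho^{01}$ in (5). The maximum is therefore attained with $\rho^{01}=0$. Since
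$$
\max_{\lambda/\Gamma\le r\le\Gamma\lambda}(r-\lambda)x=\lambda\psi(x),
$$
we obtain (8). The models $K^\Gamma$ and $K^\Gamma\cap\{\rho^{01}=0\}$ have the same function $J$, so Theorem 2 gives them the same sharp bound. Theorem 1, applied to the smaller model, shows that the bound is attained there. This proves (i).

**Step 3: bounded multipliers.** Given $\theta$, solve (8) with $\theta_e^b$ replaced by its truncation $\theta_e'^{\,b}$ to the interval
$$
\Big[\min_{S\ni\bar b}\delta_{S,e}^b,\ \max_{S\ni\bar b}\delta_{S,e}^b\Big],
$$
where the increments are those of the solution being constructed. This equation is again Lipschitz. Its right-hand side has a linear growth bound that does not depend on $\theta$. Hence its solution and $\theta'$ are bounded by $C$.

Choose a maximizing policy for $\theta'$ as follows. Where $\theta_e^b>\theta_e'^{\,b}$, every class containing $\bar b$ has $\delta_{S,e}^b\le\theta_e'^{\,b}$, so we may give all these classes the hazard $\lambda_e^b/\Gamma$. Where $\theta_e^b<\theta_e'^{\,b}$, give them $\Gamma\lambda_e^b$. For the resulting flow,
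$$
J(\theta)\ge\mathcal L(n,\theta)\ge\mathcal L(n,\theta')=J(\theta').
$$
It suffices to minimize over $\{|\theta|\le C\}$, which is weakly compact in $L_2$. As a supremum of continuous affine functions, $J$ is weakly lower semicontinuous. This proves (ii).

**Step 4: optimality.** Under (4), $\mathcal L(n,\theta)=\Phi(n)$. By (6), a compatible policy and a multiplier are both optimal exactly when the right-hand side of (A3) vanishes. This is the condition stated in (iii).

Let $x_+$ and $x_-$ be the relative weights of the classes $S\ni\bar b$ whose increments lie strictly above and strictly below $\theta_e^b$. Equation (4) gives
$$
x_+\Gamma+(1-x_+)/\Gamma\le1\le x_-/\Gamma+(1-x_-)\Gamma.
$$
Thus $x_+\le1/(1+\Gamma)$ and $x_-\le\Gamma/(1+\Gamma)$, which is the quantile property. $\square$

### A.4 Proof of Theorem 4

**Step 1: validity.** Equation (9) has a unique bounded solution. It is (8) for the bounded multiplier $\theta_e^b=\delta_{R^b(\eta),e}^b$, and the reduction to (8) also holds at $\Gamma=1$. Theorem 2 gives the upper bound.

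**Step 2: a maximizing policy.** Set $\rho^{01}=0$ and write $R=R^b(\eta)$. For $S\ne R$, set $r_{S,e}^b=\Gamma\lambda_e^b$ if the argument of $\psi$ in (9) is positive, and $r_{S,e}^b=\lambda_e^b/\Gamma$ otherwise. For $S=R$, let $n_{R,e}^b$ be the truncation of
$$
\lambda_e^bm_R-\sum_{S\ni\bar b,\,S\ne R}m_S(r_{S,e}^b-\lambda_e^b)\tag{A4}
$$
to $[\lambda_e^bm_R/\Gamma,\ \Gamma\lambda_e^bm_R]$.

This is a Lipschitz feedback rule. It maximizes (5), because the argument of $\psi$ is zero for $S=R$. Put $g=\sum_{S\ni\bar b,\,S\ne R}m_S$. If
$$
\Gamma g\le m_R\quad\text{for }b=0,1,\text{ wherever a transition is possible},\tag{A5}
$$
then (A4) already lies in the required interval. Indeed, it lies between $\lambda_e^b\{m_R-(\Gamma-1)g\}$ and $\lambda_e^b\{m_R+(1-\Gamma^{-1})g\}$. In that case (4) holds, and (A3) proves sharpness.

**Step 3: the sufficient condition.** We show that (10) implies (A5) for every policy with $\rho^{01}=0$. Under such a policy, every class that contains $\bar b$ and has positive mass at $\eta$ is a subset of $R^b(\eta)$. With $\lambda_\bullet^b=\sum_e\lambda_e^b$, we have, between transitions,
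$$
\partial_tm_R\ge-\Gamma(\lambda_\bullet^0+\lambda_\bullet^1)m_R,\qquad
\partial_t(m_R+g)\le-\Gamma^{-1}\lambda_\bullet^b(m_R+g).
$$
At a transition $e$, the new value of $m_R$ is at least $\lambda_e^bm_R/\Gamma$, and the new value of $g$ is at most $\Gamma\lambda_e^bg$. In particular, $m_R$ stays positive.

The ratio $x=g/m_R$ therefore starts at zero and increases by a factor of at most $\Gamma^2$ at each transition. Between transitions it satisfies
$$
\partial_t\log(1+x)\le\Gamma\lambda_\bullet^{1-b}+(\Gamma-\Gamma^{-1})\lambda_\bullet^b.
$$
Let $I(t)$ be the integral of the right-hand side along the history. Induction on the number $k$ of transitions gives $x\le\Gamma^{2k}\{e^{I(t)}-1\}$. Now $I(t)\le(2\Gamma-\Gamma^{-1})\Lambda$, and $k\le\ell-1$ wherever another transition is possible. Condition (10) therefore gives $x\le1/\Gamma$. $\square$

### A.5 Proof of Theorem 5

**Step 1: the exact bias.** Take $\mathcal A=\{\bar0,\bar a,\bar1\}$. The function $f$ satisfies $-\partial_tf=\sum_e\lambda_e^{a_e}\Delta_e$. Applying (A2) to $v_S=\mathbf 1(\bar a\in S)f$ gives
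$$
P^{\bar a}\phi-Q^{\bar a}\phi=\iint\sum_e\Delta_eZ_e,\qquad
Z_e=\sum_{S\ni\bar a}m_S(r_{S,e}^{a_e}-\lambda_e^{a_e}).\tag{A6}
$$
This is a latent-class version of the Duhamel identity used by Deng, Wei et al. (2026).

**Step 2: perturbation of the masses.** In the unrestricted model, Theorem 3 allows us to impose $\rho^{01}=0$. In both models, every remaining policy is within $C\varepsilon$ of the policy
$$
\rho_e^\circ=(\lambda_e^0-\gamma_e,\ \lambda_e^1-\gamma_e,\ \gamma_e).
$$
Gronwall's inequality and induction show that its masses differ uniformly by $O(\varepsilon)$ from those of $\rho^\circ$.

Under $\rho^\circ$, the densities of $H^{\bar a}$ and $H^{\bar b}$ are $q^{\bar a}$ and $q^{\bar b}$. While these trajectories agree, they make transition $e$ together at rate $\lambda_e^b$ if $a_e=b$, and at rate $\gamma_e$ otherwise. At least one of them moves at total rate
$$
\sum_e\lambda_e^b+\sum_{e:a_e\ne b}(\lambda_e^{1-b}-\gamma_e).
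$$
Hence the density of their being together at $\eta$ is $o^b(t,\eta)$.

Fix $e$ and put $b=a_e$. Let $x_1$, $x_2$, and $x_3$ be the total masses of classes containing, respectively, $\bar a$ but not $\bar b$, both regimes, and $\bar b$ but not $\bar a$. We have shown that
$$
x_1+\min(x_2,x_3)=\min(q^{\bar a},\ q^{\bar a}+q^{\bar b}-2o^b)+O(\varepsilon).\tag{A7}
$$

**Step 3: matching bounds.** Every hazard satisfies $|r_{S,e}^b-\lambda_e^b|\le\varepsilon\lambda_e^b$. By (4), the sums of $m_S(r_{S,e}^b-\lambda_e^b)$ over the second and third groups cancel. Therefore
$$
|Z_e|\le\varepsilon\lambda_e^b\{x_1+\min(x_2,x_3)\}.
$$
Together with (A6) and (A7), this gives $\overline\Phi\le Q^{\bar a}\phi+\varepsilon\kappa+O(\varepsilon^2)$.

For the reverse inequality, put $\varepsilon'=1-\Gamma^{-1}=\varepsilon+O(\varepsilon^2)$ and choose
$$
r_{S,e}^{1-b}=\lambda_e^{1-b},\qquad
r_{S,e}^b=\lambda_e^b\{1+\varepsilon'\operatorname{sgn}(\Delta_e)u_S\}.
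$$
On the three groups, respectively, take
$$
u_S=1,\qquad u_S=\frac{\min(x_2,x_3)}{x_2},\qquad u_S=-\frac{\min(x_2,x_3)}{x_3}.
$$
Take $u_S=0$ on all other classes, and interpret $0/0$ as zero. These hazards lie in the permitted intervals. The flows are Lipschitz in $m$, because each $m_S$ is bounded by its group total. They satisfy (4), and
$$
\Delta_eZ_e=\varepsilon'\lambda_e^b|\Delta_e|\{x_1+\min(x_2,x_3)\}.
$$
This proves the expansion of $\overline\Phi$. Replacing $\phi$ by $-\phi$ completes (i).

**Step 4: frailty models.** Given $\mathcal F_0$, the intensities of $H^{\bar a}$ are nonrandom functions of its own history. They determine its conditional law (Jacod, 1975). Its conditional density $q_*^{\bar a}$ is (2) with $r$ in place of $\lambda$. Hence $q_*^{\bar a}/q^{\bar a}=1+O(\varepsilon)$ uniformly, for every regime.

With $b=a_e$, we have
$$
Z_e=\mathrm E\{q_*^{\bar a}(r_e^b-\lambda_e^b)\mid W=w\},
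$$
while (4) states that $\mathrm E\{q_*^{\bar b}(r_e^b-\lambda_e^b)\mid W=w\}=0$. It follows that
$$
Z_e=q^{\bar a}\,\mathrm E\Big\{\Big(\frac{q_*^{\bar a}}{q^{\bar a}}-\frac{q_*^{\bar b}}{q^{\bar b}}\Big)(r_e^b-\lambda_e^b)\Bigm|W=w\Big\}=O(\varepsilon^2).
$$
Equation (A6) proves (ii).

**Step 5: the size of $\kappa$.** In the unrestricted model, the condition on $\bar a$ implies $o^b<q^{\bar b}$ for both $b$ and all $t>0$. Since also $o^b\le q^{\bar a}$, the minimum in $\kappa$ is positive. If all $\Delta_e$ vanished almost everywhere, then $f$ would be constant along $Q^{\bar a}$-almost every trajectory. The payoff $\phi$ would then be a function of $w$ alone. Thus $\kappa>0$.

In the monotone model, under $\rho^\circ$, two agreeing trajectories separate at rate at most $\sum_e|\lambda_e^1-\lambda_e^0|$. Consequently,
$$
\int_{t_\eta\le t}(q^{\bar a}+q^{\bar b}-2o^b)\,d\mu
=2\,\mathrm P\{H^{\bar a}(t)\ne H^{\bar b}(t)\}
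\le2t^*|\mathcal E|\sup|\lambda^1-\lambda^0|.
$$
This proves (iii). $\square$

### A.6 Proofs of Corollary 1 and Theorem 6

**Stability.** Let $\theta$, with $|\theta|\le C$, be optimal for $\lambda$, and let $v$ solve (8). Take an optimal policy for $\lambda'$ with $\rho^{01}=0$ and masses $m'$. Apply (A2), subtract $\theta$ times the constraints (4) for $\lambda'$, and use $(r-\lambda')x\le\lambda'\psi(x)$. This gives
$$
\overline\Phi(\lambda')-\overline\Phi(\lambda)
\le\iint\sum_{S,e,b}m_S'(\lambda_e'^{\,b}-\lambda_e^b)\big[\delta_{S,e}^b+\psi\{\delta_{S,e}^b-\mathbf 1(\bar b\in S)\theta_e^b\}\big].
$$
The masses and the term in brackets are bounded by $C$. Exchanging $\lambda$ and $\lambda'$ proves Corollary 1.

**Coverage.** Define $v^k$ in the same way as $\widehat v^k$, using $K$. Applying (A3) with $W$ fixed at $w$ shows that $v^k(w)$ is the largest expected payoff over policies. Hence $v^k\le\widehat v^k$ when $K\subseteq\widehat K$. Moreover,
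$$
X_k=v^k(W)+\sum_b\omega^by_b^k(H)
$$
lies in $[-c_k,c_k]$, and $\mathrm E X_k\ge\overline\Phi$ by (6).

Put $s_k=c_k\{2\log(2^k/\alpha)/N\}^{1/2}$. For every $x\ge0$, Hoeffding's inequality gives
$$
\mathrm P\big(\mathbb P_NX_k+s_k<\mathrm EX_k-x\text{ for some }k\big)
\le\sum_k\alpha2^{-k}e^{-Nx^2/(2c_k^2)}.\tag{A8}
$$
Taking $x=0$ proves coverage.

**Consistency.** For $x>0$, the right-hand side of (A8) tends to zero by dominated convergence. When $\overline\Phi$ is finite and $\alpha'\to0$, it follows that $\mathrm P(\widehat U<\overline\Phi-x)\to0$.

For each fixed $k$, Hausdorff convergence and Gronwall's inequality give $\|\widehat v^k-v^k\|_\infty\to0$ in probability. The $k$th term in the definition of $\widehat U$ therefore converges to $\mathrm EX_k$.

All trajectory densities are bounded. Hence the second objective in (6) is Lipschitz in $y$ for the $L_1(\mu)$ norm. The sequence $(y^k)$ is dense in that norm, so $\inf_k\mathrm EX_k=\overline\Phi$. This proves convergence, including when $\overline\Phi=-\infty$.

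For $\phi=0$, the value $\overline\Phi$ is zero under compatibility and $-\infty$ otherwise. The statements about the test follow. $\square$
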